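\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vz}{\boldsymbol{z}}

\title{A simple proof of the strengthened conjecture of Bukh, van Hintum and Keevash on additive bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(S\) be a basis of \(\R^n\) with \(S+S\subseteq A+B\). Settling a conjecture of Bukh, van Hintum and Keevash and a question of Bukh, Xu proved that \(|A|\le n-t\) forces \(|B|\ge n+\binom{t+1}{2}\) for every \(0\le t\le n-1\). The argument goes through a graph contraction and a coloring lemma over \(\mathbb F_2^n\).

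We give a simpler proof of the full theorem that uses neither. We exhibit \(2n-1\) sums whose representations form a forest, and \(\binom t2\) further sums each of which needs its own element of \(B\).
\end{abstract}

\section{Introduction}
An additive basis of a set is a second set whose pairwise sums cover the first. The study of small additive bases of arbitrary finite sets of integers goes back to Erd\H{o}s and Newman~\cite{EN}. Ruzsa asked how much can be saved by allowing the basis to contain rational numbers. Bukh, van Hintum and Keevash~\cite{BHK} showed that one saves at most a factor of \(2\), and that this is asymptotically best possible.

Their lower bound comes from a problem about vectors. Suppose that \(A,B\subseteq\mathbb Q^n\) and that \(A+B\) contains all the sums \(\ve_i+\ve_j\), \(1\le i\le j\le n\), of standard basis vectors. They showed that \(|A|+|B|\ge 2n-O(\sqrt n)\) and conjectured that the error term can be removed~\cite[Conjecture~13]{BHK}. They also suggested a stronger bound for the case \(|A|<n\), and Bukh raised the same questions over \(\R\) (see the account in~\cite{Xu}). All of these were settled by the following theorem.

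\begin{theorem}[Xu~\cite{Xu}]\label{thm:main}
Let \(n\) and \(t\) be integers with \(0\le t\le n-1\). If a basis \(S\) of \(\R^n\) and sets \(A,B\subseteq\R^n\) satisfy \(S+S\subseteq A+B\) and \(|A|\le n-t\), then
\[
    |B|\ge n+\binom{t+1}{2}.
\]
\end{theorem}

As observed in~\cite{Xu}, equality can always be attained: split \(S\) into a set \(A\) of size \(n-t\) and a set \(T\) of size \(t\), pick \(\va\in A\), and let \(B=S\cup(T+T-\va)\). Both conjectured bounds of~\cite{BHK} follow by taking \(S\) to be the standard basis.

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. Xu represents the elements of \(S+S\) as edges of a bipartite graph and shows that the \(n\) sums \(2\vs\), \(\vs\in S\), form a forest. This forest is then contracted, the resulting vertices are colored by \(\R^n/2\mathbb Z^n\), and the colors are folded into \(\mathbb F_2^n\) and counted by a separate lemma. Our observation is that the forest remains a forest when we add the \(n-1\) other sums involving one fixed element of \(S\). This gives \(|A|+|B|\ge 2n\) at once, and a greedy choice of the fixed element gives the full theorem. No contraction, coloring or reduction modulo \(2\) is needed.

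Several ingredients are borrowed. Claim~\ref{claim:forest} extends Xu's forest argument~\cite[Claim~2.1]{Xu}, and rests on the well-known link between cycles and vanishing signed sums (see, for example,~\cite[Section~9]{ABSZZ}). Collapsing \(A\) and counting pairwise sums of basis vectors that stay independent is the method behind the bound \(2n-O(\sqrt n)\) in~\cite{BHK}, and it appears over \(\mathbb F_2\) in~\cite{Xu}. Using order and dimension to tell sums apart, as in Claim~\ref{claim:separate}, is in the spirit of Freiman's lemma (see~\cite[Chapter~5]{TV}).

\section{Proof of Theorem~\ref{thm:main}}
The set \(A\) is nonempty and has at most \(n-t\) points, so it lies in an affine subspace of dimension \(n-t-1\). Hence there is a surjective linear map \(\pi:\R^n\to\R^{t+1}\) that is constant on \(A\). Give \(\R^{t+1}\) the lexicographic order, which is a total order compatible with addition. Number \(S=\{\vs_1,\dots,\vs_n\}\) so that the vectors \(\vu_k=\pi(\vs_k)\) satisfy
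\[
    \vu_1\le\vu_2\le\dots\le\vu_n.
\]
Call an index \(k\) a \emph{pivot} if \(\vu_k\) is not in the linear span of \(\vu_1,\dots,\vu_{k-1}\). The vectors indexed by pivots form a basis of \(\R^{t+1}\). Let \(m\) be the largest pivot, let \(I\) be the set of the other \(t\) pivots, and put
\[
    P=\{2\vs_k:1\le k\le n\}\cup\{\vs_k+\vs_m:k\ne m\},
    \qquad
    Q=\{\vs_i+\vs_j:i,j\in I,\ i<j\}.
\]
Then \(|P|=2n-1\) and \(|Q|=\binom t2\). Write each \(\vz\in P\cup Q\) as \(\vz=\va_{\vz}+\vb_{\vz}\) with \(\va_{\vz}\in A\) and \(\vb_{\vz}\in B\), and let
\[
    B_P=\{\vb_{\vz}:\vz\in P\},\qquad B_Q=\{\vb_{\vz}:\vz\in Q\}.
\]

\begin{claim}\label{claim:forest}
\(|A|+|B_P|\ge 2n\).
\end{claim}
\begin{poc}
Form a bipartite graph on disjoint copies of \(A\) and \(B_P\) by joining \(\va_{\vz}\) to \(\vb_{\vz}\) with an edge labeled \(\vz\), for each \(\vz\in P\). A label is the sum of the endpoints of its edge, so these \(2n-1\) edges are distinct.

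Suppose that the graph has a cycle. The alternating sum of the labels around it is zero, because each vertex contributes once with each sign. Some label on the cycle differs from \(2\vs_m\), and so equals \(2\vs_k\) or \(\vs_k+\vs_m\) for some \(k\ne m\). These are the only two elements of \(P\) that involve \(\vs_k\). The coefficient of \(\vs_k\) in the alternating sum is therefore \(\pm2\), \(\pm1\) or \(\pm2\pm1\), and none of these is zero, a contradiction. Thus the graph is a forest with \(2n-1\) edges, and it has at least \(2n\) vertices.
\end{poc}

\begin{claim}\label{claim:separate}
\(|B_Q|=\binom t2\) and \(B_P\cap B_Q=\emptyset\).
\end{claim}
\begin{poc}
Since \(\pi\) is constant on \(A\), the equality \(\vb_{\vz}=\vb_{\vz'}\) implies \(\pi(\vz)=\pi(\vz')\). So it is enough to show that \(\pi\) is injective on \(Q\) and that \(\pi(P)\cap\pi(Q)=\emptyset\). The first statement holds because the vectors \(\vu_i\), \(i\in I\), are linearly independent.

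If the second fails, then there are \(i<j\) in \(I\) and an index \(k\) with
\[
    \vu_i+\vu_j=2\vu_k
    \qquad\text{or}\qquad
    \vu_i+\vu_j=\vu_k+\vu_m.
\]
As \(i<j<m\) are pivots, we have \(\vu_i<\vu_j<\vu_m\). For \(k\ge j\), both right-hand sides are at least \(2\vu_j>\vu_i+\vu_j\), so \(k<j\). But then the first equation expresses \(\vu_j\), and the second expresses \(\vu_m\), as a linear combination of vectors with smaller indices. This is impossible, since \(j\) and \(m\) are pivots.
\end{poc}

The two claims together give
\[
    |B|\ge|B_P|+|B_Q|\ge 2n-(n-t)+\binom t2=n+\binom{t+1}{2},
\]
which proves the theorem.\qed

\begin{remark}
The proof of Claim~\ref{claim:forest} works for any choice of \(m\), and it needs only that \(1\), \(2\) and \(3\) are nonzero. Hence \(S+S\subseteq A+B\) implies \(|A|+|B|\ge 2n\) over every field of characteristic other than \(2\) and \(3\). The finite field version of this bound was raised in the concluding remarks of~\cite{BHK}. It fails in characteristic \(3\), where for \(n=3\) one has
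\(
    S+S=\{\boldsymbol 0,\ \vs_1+\vs_2+\vs_3\}+\{2\vs_1,\ 2\vs_2,\ 2\vs_3\}.
\)
\end{remark}

\end{document}
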